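\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SPEC}{\mathbf{Spec}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\Cox}{Cox}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\pb}{\overline{p}_1}
\newcommand{\Kb}{\overline{K}_1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
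\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof that cluster algebras are Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, Hacking, and Keel realized cluster $\cA$-varieties with coefficients as universal torsors over the leaves of the cluster $\cX$-variety. Mandel extended this to the partial compactifications defined by frozen vectors, without assuming skew-symmetrizability. We give a shorter proof. Once all charts are placed in one function field, the comparison of the two varieties is an identity between monomial bases, and mutation carries this identity from the initial chart to its neighbors. The argument treats the $\cX$-variety and all of its leaves at once. It also shows that two of the statements about leaves need additional hypotheses, and it determines these exactly.
\end{abstract}

\maketitle

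\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fock and Goncharov \cite{FG} attach two schemes, $\cA$ and $\cX$, to a seed. Gross, Hacking, and Keel \cite[\S 4]{GHK} found that the $\cA$-variety with coefficients $t$ can be viewed as the universal torsor over a leaf $\cX_\phi\subset\cX$, so that its ring of functions is a Cox ring. Mandel \cite{Man} extended this to partial compactifications $\cA^\star$ and $\cX^\star$ which have a boundary divisor for each frozen vector. His main results compute the Picard groups of $\cX^\star$ and its leaves, identify $\cA^\star_{\prin}$ with the relative spectrum of a sum of line bundles on $\cX^\star$, and deduce the statements on torsors and Cox rings \cite[Thms.~3.3, 3.5, 3.6, Cor.~3.7]{Man}.\footnote{Statements and numbering from \cite{Man} refer to the arXiv text.}

We reprove these as Theorems \ref{Pic}, \ref{R}, and \ref{UTor} and Corollary \ref{CoxCor}. The compactifications by fans from \cite[Thm.~3.9]{Man} are covered by Theorem \ref{Sigma}. We use no results from \cite{Man} or \cite{GHK}, and we do not revisit the application to theta bases in \cite[\S 4]{Man}.

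The proof in \cite{Man} expands each graded piece on each chart, follows the expansion through three changes of coordinates, and then matches the generators of two ideal sheaves. Two observations replace these calculations. First, the ring of the initial $\cA_{\prin}$-torus is a Laurent polynomial ring in the cluster variables over the ring of the initial $\cX$-torus. A mutation is an automorphism of the ambient field, so applying it to this statement gives the corresponding statement on the mutated chart. On a frozen chart one only reads off an exponent. Second, the coefficients are homogeneous units, and the equations defining the torsor simply assign values to them. We also need no theory of Weil divisors on non-separated schemes, and no separate argument for the leaves.

Our ingredients have well-known sources. Charts are treated as subrings of one field in \cite{BFZ}, our monomials $y^n$ are the $\hat y$-variables of \cite{FZ}, and the count of exponents on frozen charts is that of Cox \cite{Cox}. For skew-symmetrizable seeds without boundary, the fact that $\cA_{\prin}\to\cX$ is a torus torsor appears in \cite[Construction 2.11]{GHK}. We compute $\Pic$ by transition functions, as in \cite[Thm.~4.1]{GHK}, and our shifting family is the one chosen in \cite{Man}. The converse problem, of finding a cluster structure on a given Cox ring, is studied in \cite{Fra}.

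The formula for $\Pic(\cX^\star)$ and the descriptions as relative spectra are proved below with no added hypotheses. The remaining statements about leaves are false for some seeds, as the next two examples show (the notation is that of \S\ref{Construction}). We prove them in exactly the cases where they are true.

\begin{eg}\label{Reducible}
Let $\kk=\mathbb{C}$, $N=N_I=\ZZ^3$, and $F=\emptyset$, with the skew-symmetric form given by $[e_1,e_2]=2$, $[e_2,e_3]=1$, and $[e_1,e_3]=0$. Then $K_1=\ZZ(e_1+2e_3)$ and $\coker(\pb)\cong\ZZ$. On every leaf, $1+y^{e_1}$ takes the form $1+ay^{-2e_3}$ with $a\neq 0$, so it has two prime factors. Formula \eqref{PicFormula} gives
\[
\Pic(\cX^\star_\phi)\cong\ZZ^4/\langle(-2,-2,0,1),(0,0,-1,0)\rangle\cong\ZZ^2 .
\]
Thus $\Pic(\cX^\star_\phi)\not\cong\coker(\pb)$, contrary to \cite[Thm.~3.3]{Man}. The exact criterion is in Theorem \ref{Pic}. Factors of exchange polynomials play a similar role for class groups of cluster algebras, cf.\ \cite{GELS,Pom}.
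\end{eg}

\begin{eg}\label{Kernel}
Let $N$ have basis $e_1,v$, with the skew-symmetric form $[v,e_1]=1$, and let $I=F=\{1\}$. Then $K_1=0$, so the only leaf in the sense of \cite{Man} is $\cX^\star=\mathbb{A}^1\times\mathbb{G}_m$. This surface is its own universal torsor, whereas $\cA^\star_t=\mathbb{A}^1$, contrary to \cite[Thm.~3.6]{Man}. The remedy is to define the leaves using $\Kb=\ker(\pb)$ in place of $K_1$. The two lattices agree when $N_I=N$.
\end{eg}

\section{The cluster varieties and their charts}\label{Construction}

\subsection{Seeds}

We work over a field $\kk$, and $\phi$ and $t$ always denote $\kk$-points. For a lattice $L$, write $T_L=\Spec\kk[L^*]$.

A \textbf{seed} consists of a lattice $N$ of finite rank, a basis $\{e_i\}_{i\in I}$ of a saturated sublattice $N_I$, a set $F\subset I$ of \textbf{frozen} indices, and a $\ZZ$-valued bilinear form $[\cdot,\cdot]$ on $N$ with $[e_i,e_i]=0$ for $i\in I_{\uf}:=I\setminus F$. Put $M=N^*$ and $M_I=N_I^*$. As in \cite[Assumption 2.1]{Man}, the vector $p_2(e_i):=[\cdot,e_i]\in M$ is required to be nonzero for all $i$, and primitive for $i\in F$. We write elements of $M_I$ as $m=\sum m_ie_i^*$, and we set
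\[
\pb\colon N\to M_I,\quad n\mapsto\sum_{i\in I}[n,e_i]e_i^*,\qquad\quad K_1:=\{n\mid [n,N]=0\}\ \subseteq\ \Kb:=\ker(\pb).
\]

\subsection{Mutations and gluing}

Let $\wt B_0=\kk[M_I\oplus N]$. In this ring we name the monomials
\[
x^m:=z^{(m,0)},\qquad x_i:=x^{e_i^*},\qquad c^n:=z^{(0,n)},\qquad y^n:=x^{\pb(n)}c^n .
\]
The $x_i$ are the cluster variables and the $c^n$ are the coefficients. The $y^n$ span a subring $B_0\cong\kk[N]$. We grade $\wt B_0$ by $M_I$, with $\deg x^m=m$ and $\deg y^n=0$, so that $\deg c^n=-\pb(n)$. Note that
\begin{equation}\label{exponent}
\text{the exponent of $x_j$ in $y^n$ is $[n,e_j]$,}
\end{equation}
where exponents always refer to the expression of a monomial as $x^mc^n$.

For each $j\in I$ we define subrings $B_j\subset\wt B_j$ of the fraction field of $\wt B_0$, and an element $f_j\in B_0\cap B_j$.

\begin{itemize}
\item For $j\in I_{\uf}$, put $f_j=1+y^{e_j}$ and define the \textbf{mutation}
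\[
\mu_j(x^mc^n)=f_j^{-m_j}x^mc^n .
\]
By \eqref{exponent}, $\mu_j(y^n)=f_j^{-[n,e_j]}y^n$, which is the $\cX$-mutation. In particular $\mu_j$ fixes $f_j$. It is therefore an automorphism of both $\wt B_0[f_j^{-1}]$ and $B_0[f_j^{-1}]$, with inverse obtained by changing the sign of the exponent. Put $\wt B_j=\mu_j(\wt B_0)$ and $B_j=\mu_j(B_0)$.
\item For $j\in F$, let $\wt B_j\subset\wt B_0$ and $B_j\subset B_0$ be spanned by the monomials in which $x_j$ has non-negative exponent. Choose $n_j\in N$ with $[n_j,e_j]=1$, and put $f_j=y^{n_j}$.
\end{itemize}
In both cases $B_j[f_j^{-1}]=B_0[f_j^{-1}]$ and $\wt B_j[f_j^{-1}]=\wt B_0[f_j^{-1}]$, and
\begin{equation}\label{unit}
f_j^{-[n,e_j]}y^n\in B_j^\times\qquad\text{for all }n\in N.
\end{equation}

Write $U_j=\Spec B_j$ and $\wt U_j=\Spec\wt B_j$ for $j\in I\cup\{0\}$. The scheme $\cX^\star$ is obtained by attaching each $U_j$, $j\in I$, to $U_0$ along $\{f_j\neq0\}$, with no other identifications. Thus distinct charts meet only inside $U_0$. The scheme $\cA^\star_{\prin}$ is built from the $\wt U_j$ in the same way. The inclusions $B_j\subset\wt B_j$ define an affine morphism
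\[
\wt p_2\colon\cA^\star_{\prin}\to\cX^\star,\qquad \wt p_2^{\,-1}(U_j)=\wt U_j .
\]

\begin{rmk}
These are the schemes of \cite[\S\S2.2, 2.4]{Man}. There, any two charts of $\cA^\star_{\prin}$ are glued wherever the transition map is biregular. This adds no identifications, because $x_j$ is a unit times $f_j$ on $\wt U_j$ and is a unit on every other chart. Similarly, \eqref{unit} and $p_2(e_j)\neq 0$ show that $U_0$ and $U_j$ cannot be glued along a larger open set.
\end{rmk}

\subsection{Leaves and coefficients}\label{Leaves}

The $c^n$ are units on every $\wt U_j$, so they define a surjection $\pi\colon\cA^\star_{\prin}\to T_M$. Fix a saturated sublattice $K\subseteq\Kb$. For $k\in K$, the monomial $y^k=c^k$ is a unit on every $U_j$, and these units define $\lambda\colon\cX^\star\to T_{K^*}$. For $\phi\in T_{K^*}$ and $t\in T_M$, put
\[
\cX^\star_\phi=\lambda^{-1}(\phi),\qquad \cA^\star_\phi=\wt p_2^{\,-1}(\cX^\star_\phi),\qquad \cA^\star_t=\pi^{-1}(t).
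\]
The choice $K=K_1$ gives the leaves of \cite{Man}, while $K=0$ gives $\cX^\star$ and $\cA^\star_{\prin}$ themselves. So each theorem below covers both situations.

Let $U_{j,\phi}=\Spec B_{j,\phi}$ be the charts of $\cX^\star_\phi$. A choice of complement to $K$ in $N$ identifies $B_{0,\phi}$ with $\kk[N/K]$. For $j\in I_{\uf}$, the map $\mu_j$ fixes $f_j$ and every $y^k$, so it gives an isomorphism $B_{0,\phi}\cong B_{j,\phi}$ fixing $f_j$. For $j\in F$, the ring $B_{j,\phi}$ is a polynomial ring in $f_j$ over a Laurent polynomial ring. In particular, every $B_{j,\phi}$ is a UFD.

\section{Line bundles, torsors, and Cox rings}\label{Main}

For $j\in I$, let $D_j=U_j\setminus U_0$. This is the Cartier divisor on $\cX^\star$ with equation $f_j$ on $U_j$ and equation $1$ on all other charts. For $m\in M_I$, let
\[
\cL_m=\cO_{\cX^\star}\Big(\sum_{j\in I}m_jD_j\Big).
\]
With the convention $f_0=1$ and $m_0=0$, the generator of $\cL_m$ on $U_j$ is $f_j^{-m_j}$ for every $j\in I\cup\{0\}$. We also write $\cL_m$ for the restriction to $\cX^\star_\phi$. These are the bundles $\cO(W(m))$ and $\cO(W_\phi(m))$ of \cite{Man}, except that the restriction makes sense even when some $f_j$ vanishes identically on the leaf.

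\begin{thm}\label{Pic}
Let $J=\{j\in I_{\uf}\mid e_j\in K\}$. The homomorphism $M_I\to\Pic(\cX^\star_\phi)$, $m\mapsto\cL_m$, has kernel $\pb(N)+\sum_{j\in J}\ZZ e_j^*$. It is surjective if and only if $f_j$ is irreducible in $B_{0,\phi}$ for all $j\in I_{\uf}\setminus J$.

In particular, it induces $\coker(\pb)\cong\Pic(\cX^\star_\phi)$ for every $\phi$ when each $e_j$, $j\in I_{\uf}$, is primitive in $N/K$. For every seed, it induces $\coker(\pb)\cong\Pic(\cX^\star)$.
\end{thm}

\begin{proof}
A line bundle is trivial on each chart, since the $B_{j,\phi}$ are UFDs. The charts meet only inside $U_{0,\phi}$, so the transition functions on the sets $U_{0,\phi}\cap U_{j,\phi}$ determine the bundle and satisfy no cocycle condition. Hence line bundles with a trivialization on $U_{0,\phi}$ are classified by
\[
G=\bigoplus_{j\in I}G_j,\qquad G_j=B_{j,\phi}[f_j^{-1}]^\times/B_{j,\phi}^\times ,
\]
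and $\cL_m$ corresponds to $w(m):=(f_j^{m_j})_{j\in I}$. Two trivializations differ by a scalar times some $y^n$, whose class in $G$ is $w(\pb(n))$ by \eqref{unit}. So
\begin{equation}\label{PicFormula}
\Pic(\cX^\star_\phi)=G/w(\pb(N)).
\end{equation}
The map in the theorem therefore has kernel $\pb(N)+\ker w$, and it is surjective exactly when $w$ is.

For $j\in J$, the function $f_j$ is constant on the leaf (possibly zero), so $G_j$ is trivial. For $j\notin J$, it is a nonzero non-unit, and $G_j$ is the free abelian group on its prime factors. Thus $\ker w=\sum_{j\in J}\ZZ e_j^*$, and $w$ is surjective exactly when $f_j$ is prime in $B_{j,\phi}$ for all $j\notin J$. By \S\ref{Leaves}, this is automatic for $j\in F$, and can be tested in $B_{0,\phi}$ for $j\in I_{\uf}$.

Finally, if $e_j$ is primitive in $N/K$, then $f_j$ is linear in one coordinate of the torus $U_{0,\phi}$, hence prime. This always applies when $K=0$, because $N_I$ is saturated.
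\end{proof}

Now form the sheaf of $M_I$-graded algebras
\[
\cR_\phi=\bigoplus_{m\in M_I}\cL_m\,z^m
\]
on $\cX^\star_\phi$, where the $z^m$ are formal symbols with $z^mz^{m'}=z^{m+m'}$.

\begin{thm}\label{R}
For every $K$ and $\phi$, the substitution $z^m\mapsto x^m$ induces an isomorphism
\[
\cR_\phi\xrightarrow{\ \sim\ }(\wt p_2)_*\cO_{\cA^\star_\phi}
\]
of graded $\cO_{\cX^\star_\phi}$-algebras. That is, $\cA^\star_\phi=\SPEC\cR_\phi$. For $K=0$, this describes $\cA^\star_{\prin}$ over $\cX^\star$.
\end{thm}

\begin{proof}
Since $\wt p_2$ is affine, both sides commute with restriction to a leaf, and we may take $K=0$. All restriction maps are then inclusions inside one field, so the assertion is that
\begin{equation}\label{key}
\wt B_j=\bigoplus_{m\in M_I}B_j\cdot f_j^{-m_j}x^m\qquad\text{for all }j\in I\cup\{0\}.
\end{equation}
For $j=0$, this holds because the products $y^nx^m$ list each monomial of $\wt B_0$ once. For $j\in I_{\uf}$, apply $\mu_j$ to the case $j=0$. For $j\in F$, the products $y^n\cdot f_j^{-m_j}x^m$ again list each monomial once. The exponent of $x_j$ in such a product is $[n,e_j]$, so the product lies in $\wt B_j$ exactly when $y^n$ lies in $B_j$.
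\end{proof}

We next recall the construction of the torsor, which goes back to \cite{HK,BH}; see also \cite[Construction 4.3]{GHK}. A \textbf{shifting family} is a homomorphism $u\colon\pb(N)\to\Gamma(\cX^\star_\phi,\cR_\phi)^\times$ such that $u(m)$ is homogeneous of degree $m$. (In \cite{Man}, $u(m)$ is written $\rho(m)z^m$.) Given $u$, one sets
\[
\UT_\phi=\SPEC\ \cR_\phi/\langle 1-u(m)\mid m\in\pb(N)\rangle,\qquad \Cox(\cX^\star_\phi)=\Gamma(\UT_\phi,\cO_{\UT_\phi}).
\]
Following \cite{Man}, we use this notation for every leaf. It yields the \textbf{universal torsor} and the \textbf{Cox ring} in the usual sense when $m\mapsto\cL_m$ identifies $\coker(\pb)$ with $\Pic(\cX^\star_\phi)$, and Theorem \ref{Pic} says exactly when this happens.

Let $t\in T_M$ be any point over $\phi\in T_{K^*}$, and choose a linear section $s\colon\pb(N)\to N$ of $\pb$. By Theorem \ref{R}, each $c^{-n}$ is a global unit of $\cR_\phi$ of degree $\pb(n)$. So
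\[
u(m):=z^{s(m)}(t)\,c^{-s(m)}
\]
is a shifting family, and this is the one we use.

\begin{thm}\label{UTor}
If $K=\Kb$, then the isomorphism of Theorem \ref{R} identifies $\UT_\phi$ with $\cA^\star_t$. For general $K$, it identifies $\UT_\phi$ with $\pi^{-1}(Z)$, where $Z\subset T_M$ is the translate through $t$ of a subtorus of dimension $\rank(\Kb/K)$.
\end{thm}

\begin{proof}
Inside $\cA^\star_{\prin}$, the subscheme $\cA^\star_\phi$ is given by the equations $c^n=z^n(t)$ for $n\in K$. The relations $u(m)=1$ are the same equations for $n\in\operatorname{im}(s)$. Hence $\UT_\phi=\pi^{-1}(Z)$, where $Z$ is the locus on which the characters in $K\oplus\operatorname{im}(s)$ take the same values as at $t$. Since $N=\Kb\oplus\operatorname{im}(s)$, this $Z$ has the stated form, and it is the point $t$ when $K=\Kb$.
\end{proof}

\begin{cor}\label{CoxCor}
Restriction to $\cA^\star_t$ gives an isomorphism $\Cox(\cX^\star_\phi)\cong\Gamma(\cA^\star_t,\cO_{\cA^\star_t})$ if and only if $K=\Kb$.
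\end{cor}

\begin{proof}
If $K=\Kb$, take global functions in Theorem \ref{UTor}. Otherwise, a nonzero function on $Z$ vanishing at $t$ pulls back to a nonzero element of the kernel.
\end{proof}

\begin{rmk}
For any shifting family, $\UT_\phi$ has relative dimension $\rank\coker(\pb)$ over the leaf, hence dimension $|I|+\rank(\Kb/K)$. Since $\dim\cA^\star_t=|I|$, no other choice of $u$ removes the condition $K=\Kb$ from Theorem \ref{UTor}.
\end{rmk}

\subsection{Compactifications defined by a fan}

Suppose that the vectors $p_2(e_j)$, $j\in F$, are distinct, and let $\Sigma$ be a fan in $M_{\mathbb{R}}$ whose rays they generate. For $\sigma\in\Sigma$, let $F_\sigma\subset F$ index the rays of $\sigma$. Let $B_\sigma\subset B_0$ and $\wt B_\sigma\subset\wt B_0$ be spanned by the monomials in which every $x_j$, $j\in F_\sigma$, has non-negative exponent.

The schemes $U_\sigma=\Spec B_\sigma$ glue to the toric variety $Y$ of $\Sigma$. The schemes $\Spec\wt B_\sigma$ glue to the toric variety $\wt Y$ whose fan consists of the cones spanned by subsets of the sets $\{e_j\}_{j\in F_\sigma}$. Attaching the non-frozen charts to $Y$ and $\wt Y$ as before gives $\cX^\Sigma$ and $\cA^\Sigma_{\prin}$, and the maps $\wt p_2$, $\lambda$, and $\pi$ extend to them. A ray of $\Sigma$ contained in $\sigma$ is a face of $\sigma$, so $\wt p_2^{\,-1}(U_\sigma)=\Spec\wt B_\sigma$.

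We use one standard toric fact \cite[\S3.3]{Ful}: the divisor $\sum_{j\in F}m_jD_j$ on $Y$ is Cartier if and only if, for each $\sigma\in\Sigma$, there is an $n_\sigma\in N$ with $[n_\sigma,e_j]=m_j$ for all $j\in F_\sigma$. Let $M_\Sigma$ be the lattice of $m\in M_I$ satisfying this condition. It contains $\pb(N)$ and the $e_j^*$ for $j\in I_{\uf}$, and it equals $M_I$ when $\Sigma$ is non-singular. For $m\in M_\Sigma$, the bundle $\cL_m$ extends to $\cX^\Sigma$, with generator $y^{-n_\sigma}$ on $U_\sigma$.

Let $\overline{\cA}{}^\Sigma_{\prin}$ be the relative spectrum over $\cX^\Sigma$ of the part of $(\wt p_2)_*\cO_{\cA^\Sigma_{\prin}}$ with degrees in $M_\Sigma$. This part contains the $c^n$, so the fibers $\overline{\cA}{}^\Sigma_\phi$ and $\overline{\cA}{}^\Sigma_t$ are defined as in \S\ref{Leaves}.

\begin{thm}\label{Sigma}
Theorems \ref{Pic}, \ref{R}, and \ref{UTor} and Corollary \ref{CoxCor} remain true with $\cX^\star$, $\cA^\star$, $M_I$, and $\coker(\pb)$ replaced by $\cX^\Sigma$, $\overline{\cA}{}^\Sigma$, $M_\Sigma$, and $M_\Sigma/\pb(N)$, respectively.
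\end{thm}

\begin{proof}
Each $p_2(e_j)$ vanishes on $K$. So the fiber $Y_\phi$ is the toric variety of the same fan in the lattice $(N/K)^*$, and it has the same criterion for a boundary divisor to be Cartier. In the proof of Theorem \ref{Pic}, use $Y_\phi$ in place of the frozen charts. A line bundle on $Y_\phi$ with a trivialization on $U_{0,\phi}$ is the same thing as a Cartier divisor supported on the boundary. The only change is therefore that the summand $\bigoplus_{j\in F}G_j=\ZZ^F$ shrinks to its subgroup of Cartier divisors, which is the image of $M_\Sigma$.

For Theorem \ref{R}, let $m\in M_\Sigma$. The monomials of degree $m$ are the products $y^n\cdot y^{-n_\sigma}x^m$, in which $x_j$ has exponent $[n,e_j]$ for each $j\in F_\sigma$. So the degree $m$ part of $\wt B_\sigma$ is $B_\sigma\cdot y^{-n_\sigma}x^m$, as required. The other two proofs are unchanged.
\end{proof}

\end{document}
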